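\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\greedy}{\mathsf{Greedy}}
\newcommand{\pseudogreedy}{\mathsf{PseudoGreedy}}
\newcommand{\prefixgreedy}{\mathsf{PrefixGreedy}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Randomized Composable Core-sets via a Random Greedy Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monotone submodular function can be maximized over a large data set by sending each item to a few random machines, running the greedy algorithm on each, and choosing $k$ items from the pooled outputs. Mirrokni and Zadimoghaddam (STOC 2015) proved that, up to lower-order terms, the pool contains a $(2-\sqrt2)$-approximate solution in expectation, and that a $0.545$-approximate one can be found efficiently. Their proofs use a coupling argument, a long analysis of a factor-revealing linear program, and the numerical solution of 160 further linear programs.

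We give short proofs that use none of these tools. The factor $2-\sqrt2$ follows by integrating the basic greedy inequality once and reading the result as the value of a random greedy prefix. The same integration with an exponential weight shows that a new post-processing step achieves $6/11>0.545$. The proofs also give smaller core-sets and error terms, and they need no assumption on the number of machines.
\end{abstract}

\section{Introduction}
When a data set is too large for one machine, each machine can reduce its share to a small summary, called a composable core-set, and the problem can be solved on the union of the summaries. For submodular maximization this works well in experiments~\cite{MKSK13}, but it gives no constant factor if an adversary splits the data~\cite{IMMM14}. Mirrokni and Zadimoghaddam~\cite{MZ15} and, independently, Barbosa et al.~\cite{BENW15} showed that a random split does give a constant factor.

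The strongest core-set guarantee in~\cite{MZ15} is Theorem~4.1 there, which says that the greedy algorithm preserves almost a $2-\sqrt2$ fraction of the optimum. This constant is tight for greedy~\cite[Theorem~4.8]{MZ15}. Our main purpose is to give a simple proof of that guarantee. We also recover the $1/3$ and $0.545$ guarantees of the same paper. We begin with the model, and then describe the results and their relation to earlier proofs.

\subsection{Preliminaries}
{\bf\noindent Submodular Functions.}
Let $N$ be a finite set of items and let $f:2^N\to\mathbb{R}_{\ge0}$ be given by a value oracle. Write $\Delta(x,X)=f(X\cup\{x\})-f(X)$. Throughout, $f$ is {\em submodular}: $\Delta(x,X)\ge\Delta(x,Y)$ whenever $X\subseteq Y$ and $x\notin Y$. It is {\em monotone} if $\Delta\ge0$. For an integer $k\ge1$, let $f_k(X)$ be the largest value of a subset of $X$ with at most $k$ items. Fix a set $\opt$ that attains $f_k(N)$.

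Algorithm $\greedy$ of size $k'$ starts from $\emptyset$ and makes $k'$ steps. Each step adds an unselected input item of largest marginal value, with ties broken by a fixed order on $N$. A step does nothing if no item is left.

\medskip
{\bf\noindent Randomized Composable Core-sets.}
In a {\em random clustering with multiplicity $C$}, every item independently chooses $C$ of $m$ machines uniformly at random. Our proofs hold whether this choice is made with or without replacement. Let $T_i$ be the set of items that choose machine $i$.

\begin{definition}[\cite{MZ15}]
Let $\alg$ map each $T\subseteq N$ to a subset of $T$ with at most $k'$ items. Put $S_i=\alg(T_i)$ and $U=S_1\cup\dots\cup S_m$. Then $\alg$ is an {\em $\alpha$-approximate randomized composable core-set} of size $k'$ and multiplicity $C$ if $\E[f_k(U)]\ge\alpha f(\opt)$.
\end{definition}

{\bf\noindent Distributed Approximation.}
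To produce a solution, one machine collects the pool $U$ and runs a polynomial-time {\em post-processing} algorithm that selects at most $k$ of its items. The {\em distributed approximation factor} is the guaranteed ratio of the expected value of this selection to $f(\opt)$.

\subsection{Applications and Motivations}
A core-set together with a post-processing algorithm is a two-round MapReduce algorithm that stores $C$ copies of the data. Coming within $\epsilon$ of the limiting factor takes $C=\Theta(\frac1\epsilon\log\frac1\epsilon)$ in~\cite{MZ15}, and $C=O(\frac1\epsilon)$ here. Our analysis also separates the random clustering from a deterministic statement about a single greedy run. That statement can be used elsewhere, as we illustrate with a two-player protocol at the end of Section~\ref{sec:post}.

\subsection{Our Contributions}
\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
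\begin{tabular}{|l|l|c|c|}
\hline
Guarantee & Source & Size $k'$ & Factor\\ \hline\hline
Core-set & \cite[Theorem~4.1]{MZ15} & $(2\sqrt2+1)k$ & $2-\sqrt2-O(\frac1k+\frac{\ln C}{C})$\\
Core-set & Theorem~\ref{thm:main} & any $k'\ge\sqrt2\,k$ & $(2-\sqrt2)(1-\frac1{eC})$\\ \hline
Distributed & \cite[Theorem~4.9]{MZ15} & $(2\sqrt2+1)k$ & $0.545-O(\frac1k+\frac{\ln C}{C})$\\
Distributed & Theorem~\ref{thm:post} & any $k'\ge2.1\,k$ & $\frac6{11}(1-\frac1{eC})$\\ \hline
\end{tabular}
\caption{Guarantees for monotone $f$ when each machine runs $\greedy$. The analysis in~\cite{MZ15} assumes $k=o(m)$. Ours holds for all $k$ and $m$.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} lists the results. Our main result, Theorem~\ref{thm:main}, concerns the same algorithm as~\cite[Theorem~4.1]{MZ15} and implies that theorem. Two observations make its proof short.
\begin{itemize}
\item Once all items other than $x$ are placed, the set of machines that would select $x$ is fixed. The correlations between machines are then irrelevant, so no coupling or concentration bound is needed.
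\item Greedy prefixes of {\em expected} length $b$ can be rounded to a set of $b$ items without loss. One integration of the greedy inequality produces an explicit distribution on prefixes with the right expected length. This replaces the linear program and its analysis.
\end{itemize}

Theorem~\ref{thm:post} obtains the distributed factor from the same lemmas. It keeps the first round of~\cite{MZ15} but replaces their post-processing algorithm $\pseudogreedy$, so it is not a new analysis of $\pseudogreedy$ itself. The replacement can be analyzed by hand. For $k'=O(k)$ it makes $O(k^3|U|)$ oracle calls, compared with $O(k^2|U|)$ for $\pseudogreedy$.

For completeness, Section~\ref{sec:nice} proves the $1/(2+\beta)$ bound of~\cite[Theorem~2.1]{MZ15}, including its non-monotone case. That proof condenses known arguments.

\subsection{Other Related Work}
{\bf\noindent The Constant $2-\sqrt2$:}
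From~\cite{MZ15} we take the split of $\opt$ according to what one machine would reject, the weights $w_x$ below, and the idea of completing the surviving optimal items with items from that machine. Lemmas~\ref{lem:round} and~\ref{lem:greedy} express the facts behind the first two constraints of their linear program.

The closest later work is by Fu, Zhang and Tao~\cite{FZT26}, who obtain the same constant for the addition-robust problem of D\"utting et al.~\cite{DFL25} and note its connection with~\cite{MZ15}. Theirs is the shortest earlier derivation of the constant that we know. It already uses the two inequalities of Lemma~\ref{lem:greedy}, linear interpolation along the greedy sequence, and a random set chosen without knowledge of the items to be added. They define a family of samplers on $2k$ greedy items and mix them by a linear program. They then pass to the dual, take a supporting line of a concave envelope, and reach a contradiction through two integrations. We instead write down one distribution that works for every instance, which removes the samplers, the program, the dual and the envelope.

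\medskip
{\bf\noindent Distributed Submodular Maximization:}
The argument in Section~\ref{sec:nice} combines those of~\cite{MZ15} and Barbosa et al.~\cite{BENW15}; see also~\cite{BENW16} for non-monotone functions. The latter paper computes the probability that an item survives one of several independent partitions, and Lemma~\ref{lem:prob}(b) is a variant of that computation. Liu and Vondr\'ak~\cite{LV19} achieve $1/2-\epsilon$ in two rounds by thresholding, without duplicating the data set. Our post-processing step borrows from $\pseudogreedy$ the idea of guessing how many optimal items are rejected. It then optimizes an auxiliary objective, a device familiar from non-oblivious local search~\cite{FW14}.

\subsection{More Notation}\label{sec:notation}
Order $\opt$ arbitrarily, and let $\opt^x$ be the set of items that precede $x$. Put $w_x=\Delta(x,\opt^x)$ and $w(X)=\sum_{x\in X}w_x$. Submodularity and optimality give $w_x\ge\Delta(x,\opt\setminus\{x\})\ge0$. Adding the items of a set $X\subseteq\opt$ in this order shows that
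\begin{equation}\label{eq:w}
f(X)\ge f(\emptyset)+w(X),\qquad\text{with equality for }X=\opt .
\end{equation}
Let $r$ be a uniformly random machine, independent of the clustering. Its output and the set of optimal items that it would reject are
\[
S=S_r,\qquad B=\{x\in\opt: x\notin\alg(T_r\cup\{x\})\}.
\]
We use the randomness of the clustering only through the next lemma.

\begin{lemma}\label{lem:prob}
Let $x\in\opt$. {\rm(a)} If $C=1$, then $\Pr[x\notin B]=\Pr[x\in U]$. {\rm(b)} For every $C$, $\Pr[x\notin B\cup U]\le\frac1{eC}$.
\end{lemma}
\begin{proof}
Condition on the placement of all other items. This fixes $M=\{i:x\in\alg(T_i\cup\{x\})\}$; let $p=|M|/m$. We have $x\notin B$ exactly when $r\in M$, which has probability $p$. We have $x\in U$ exactly when $x$ chooses some machine in $M$, and this event is independent of $r$. For $C=1$ it also has probability $p$, which gives~(a). In general it fails with probability at most $(1-p)^C$, and $p(1-p)^C\le pe^{-pC}\le\frac1{eC}$ gives~(b).
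\end{proof}

\section{Core-sets from a Random Partition}\label{sec:nice}
This section treats $C=1$ and $k'=k$, and is not needed for Section~\ref{sec:main}. As in~\cite{MZ15}, call $\alg$ {\em $\beta$-nice} if, for every $T$ and every $x\in T\setminus\alg(T)$,
\[
\alg(T\setminus\{x\})=\alg(T)\qquad\text{and}\qquad\Delta(x,\alg(T))\le\beta f(\alg(T))/k .
\]
For example, $\greedy$ is $1$-nice for monotone $f$. Let $\gamma=1$ if $f$ is monotone, and $\gamma=1-\frac1m$ otherwise.

\begin{theorem}[{\cite[Theorem~2.1]{MZ15}}]\label{thm:nice}
For $\beta>0$, every $\beta$-nice algorithm is a $\frac{\gamma}{2+\beta}$-approximate randomized composable core-set of size $k$ and multiplicity $1$.
\end{theorem}
\begin{proof}
Write $f(\opt\cup S)=f(S)+\sum_{x\in\opt}\Delta(x,S\cup\opt^x)$. For $x\in B$, niceness gives $\alg(T_r\cup\{x\})=S$, so the term of $x$ is at most $\Delta(x,S)\le\beta f(S)/k$. For $x\notin B$, the term is at most $w_x$. By Lemma~\ref{lem:prob}(a) and~\eqref{eq:w}, $\E[w(\opt\setminus B)]=\E[w(\opt\cap U)]\le\E[f(\opt\cap U)]$. Hence
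\begin{equation}\label{eq:nice}
\E[f(\opt\cup S)]\le(1+\beta)\,\E[f(S)]+\E[f(\opt\cap U)]\le(2+\beta)\,\E[f_k(U)].
\end{equation}
It remains to see that the left side is at least $\gamma f(\opt)$. For monotone $f$ this is immediate. In general the sets $S_i$ are disjoint, so submodularity gives
\[
\sum_{i=1}^m\big(f(\opt\cup S_i)-f(\opt)\big)\ge f(\opt\cup U)-f(\opt)\ge-f(\opt),
\]
and we divide by $m$.
\end{proof}

Suppose we run a $\rho$-approximation algorithm on $U$ and return the best of its output and the sets $S_i$. The first inequality in~\eqref{eq:nice} then gives the distributed factor $\gamma/(1+\beta+1/\rho)$, as in~\cite[Theorem~2.5]{MZ15}.

\section{The Factor $2-\sqrt2$ for Monotone Functions}\label{sec:main}
From now on $f$ is monotone and $\alg$ is $\greedy$ of size $k'$. We first prove the core-set guarantee, and turn to post-processing in Subsection~\ref{sec:post}.

\begin{theorem}\label{thm:main}
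For all $k$, $m$ and $C$, and every integer $k'\ge\sqrt2\,k$, algorithm $\greedy$ is a $(2-\sqrt2)(1-\frac1{eC})$-approximate randomized composable core-set of size $k'$ and multiplicity $C$.
\end{theorem}

Put
\[
A=(\opt\cap U)\setminus B,\qquad b=|B|,\qquad v=f(A\cup B).
\]
Then $A\subseteq U$ and $|A|\le k-b$. By Lemma~\ref{lem:prob}(b), each optimal item lies in $A\cup B$ with probability at least $1-\frac1{eC}$. So~\eqref{eq:w} gives
\begin{equation}\label{eq:v}
\E[v]\ge\Big(1-\frac1{eC}\Big)f(\opt).
\end{equation}
It therefore suffices to show that $f_k(U)\ge(2-\sqrt2)v$ for every clustering and every $r$. We now fix both.

Let $P_j\subseteq S$ be the set that machine $r$ holds after $j$ steps. For $Y\subseteq N$, let $\varphi_Y:[0,k']\to\mathbb{R}$ be the piecewise linear function with $\varphi_Y(j)=f(Y\cup P_j)$ at the integers. Its slope on $[j-1,j]$ is
\[
d_j=f(Y\cup P_j)-f(Y\cup P_{j-1})\ge0 .
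\]
Let $\Top_b(Y)\subseteq S$ consist of the items selected in the $b$ steps with the largest slopes $d_j$. The first lemma says that these items are as good as any random prefix of expected length $b$.

\begin{lemma}\label{lem:round}
If $s\in[0,k']$ is a random variable with $\E[s]\le b$, then $f(Y\cup\Top_b(Y))\ge\E[\varphi_Y(s)]$.
\end{lemma}
\begin{proof}
We have $\E[\varphi_Y(s)]=f(Y)+\sum_j\lambda_jd_j$, where $\lambda_j$ is the expected length of $[0,s]\cap[j-1,j]$. The $\lambda_j$ lie in $[0,1]$ and sum to at most $b$. So $\sum_j\lambda_jd_j$ is at most the sum of the $b$ largest slopes. If we add $\Top_b(Y)$ to $Y$ in greedy order, the item of step $j$ gains at least $d_j$ by submodularity.
\end{proof}

The second lemma is the usual greedy inequality~\cite{NWF78}. For $0\le t\le k'/k$, define
\[
F(t)=\varphi_\emptyset(bt),\qquad G(t)=\varphi_A(bt).
\]

\begin{lemma}\label{lem:greedy}
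We have $0\le F\le G$, and $v\le F'(t)+G(t)$ for all but finitely many $t$.
\end{lemma}
\begin{proof}
The first claim holds because $f$ is non-negative and monotone. If $b=0$, then $F'=0$ and $G=v$. Otherwise, let $j<bt<j+1$ with $j$ an integer. For $x\in B$, the run of $\greedy$ on $T_r\cup\{x\}$ never selects $x$. It thus agrees with the run on $T_r$, and $\Delta(x,P_j)\le f(P_{j+1})-f(P_j)=F'(t)/b$. By monotonicity and submodularity,
\[
v\le f(A\cup B\cup P_j)\le f(A\cup P_j)+\sum_{x\in B}\Delta(x,P_j)\le G(t)+F'(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi$ be uniform on $[0,1+\sqrt2]$ and let $\tau=\min\{\xi,\sqrt2\}$. Integrate Lemma~\ref{lem:greedy} over $[0,\sqrt2]$. Since $F(\sqrt2)-F(0)\le G(\sqrt2)$, we get
\[
\sqrt2\,v\le G(\sqrt2)+\int_0^{\sqrt2}G(t)\,dt=(1+\sqrt2)\,\E[G(\tau)].
\]
Moreover, $(1+\sqrt2)\,\E[\tau]=\sqrt2+\int_0^{\sqrt2}t\,dt=\sqrt2+1$, so $\E[\tau]=1$. The set $A\cup\Top_b(A)$ lies in $U$ and has at most $k$ items. Lemma~\ref{lem:round} with $s=b\tau$ now gives
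\[
f_k(U)\ge f(A\cup\Top_b(A))\ge\E[G(\tau)]\ge\frac{\sqrt2}{1+\sqrt2}\,v=(2-\sqrt2)\,v .
\]
Together with~\eqref{eq:v}, this proves the theorem.
\end{proof}

\subsection{A Distributed $6/11$-Approximation Algorithm}\label{sec:post}
The solution above uses $b$ and $A$, which the final machine does not know. It can try every $b$. To replace $A$, it can run $\greedy$ on the lower bound in Lemma~\ref{lem:round}, which is a monotone submodular function of $Y$. We adjust the prefix distribution to account for the loss in this step.

Let $c=\frac7{12}$, which is slightly above $\frac1{e-1}$, and let $D=\frac{12}7\ln\frac{10}3\in(2.06,\,2.07)$. Then $e^{-cD}=\frac3{10}$ and $\int_0^De^{-ct}\,dt=\frac65$. Define a random variable $\theta\in[0,D]$ by requiring, for every continuous $h$,
\begin{equation}\label{eq:theta}
\frac{11}5\,\E[h(\theta)]=e^{-cD}h(D)+(1+c)\int_0^De^{-ct}h(t)\,dt .
\end{equation}
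This is a probability distribution because $\frac3{10}+\frac{19}{12}\cdot\frac65=\frac{11}5$. Integration by parts gives $\int_0^Dte^{-ct}\,dt=\frac{12}7(\frac65-\frac{3D}{10})$. Since $D>\frac{37}{18}$,
\begin{equation}\label{eq:mean}
\E[\theta]=\frac5{11}\Big(\frac{3D}{10}+\frac{19}7\Big(\frac65-\frac{3D}{10}\Big)\Big)=\frac{114-18D}{77}<1 .
\end{equation}
Assume $k'\ge2.1\,k$. For $0\le\ell\le k$, put
\[
g_\ell(Y)=\E[\varphi_Y(\ell\theta)]=\sum_{j=0}^{k'}\pi_{\ell,j}\,f(Y\cup P_j),
\qquad\text{where }\pi_{\ell,j}=\E\big[\max\{0,\,1-|\ell\theta-j|\}\big].
\]
The weights $\pi_{\ell,j}$ are non-negative elementary integrals that do not depend on $f$.\footnote{We assume exact arithmetic. One may instead round each $\pi_{\ell,j}$ with $j\ge1$ down to a rational within a factor $1-\epsilon$ and move the remainder to $\pi_{\ell,0}$. The expected prefix length does not increase, and the guarantee loses at most a factor $1-\epsilon$.} So $g_\ell$ is monotone and submodular, and it can be evaluated with $k'+1$ oracle calls.

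\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
{\bf Algorithm $\prefixgreedy$}\\
{\bf Input:} The sets $S_1,\dots,S_m$, each in greedy order.
\begin{enumerate}
\item Choose a uniformly random machine $r$, and let $P_0,\dots,P_{k'}$ be its prefixes.
\item For $\ell=0,\dots,k$: run $k-\ell$ steps of $\greedy$ on $U$ with objective $g_\ell$ to obtain $Y_\ell$, and set $Z_\ell=Y_\ell\cup\Top_\ell(Y_\ell)$.
\item Return the set $Z_\ell$ with the largest $f$ value.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:post}
For all $k$, $m$ and $C$, and every integer $k'\ge2.1\,k$, algorithm $\prefixgreedy$ returns at most $k$ items of $U$ with expected value at least $\frac6{11}(1-\frac1{eC})f(\opt)$. It makes $O(k^2k'|U|)$ oracle calls.
\end{theorem}
\begin{proof}
The bounds on size and oracle calls are clear from the description. By~\eqref{eq:v}, it suffices to fix the clustering and $r$ and to prove that $f(Z_b)\ge\frac6{11}v$.

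We first recall the classical analysis of $\greedy$~\cite{NWF78}. Since $A\subseteq U$ and $|A|\le k-b$, each of the $k-b$ steps gains at least a $\frac1{k-b}$ fraction of the current gap $g_b(A)-g_b(Y)$. Hence
\[
g_b(A)-g_b(Y_b)\le\frac1e\big(g_b(A)-g_b(\emptyset)\big)\le\frac{c}{1+c}\big(g_b(A)-g_b(\emptyset)\big),
\]
where we used $\frac1e<\frac7{19}=\frac c{1+c}$. This also holds for $b=k$, when $A=Y_b=\emptyset$. Put $H=(G+cF)/(1+c)$, and note that $H\ge F$. By~\eqref{eq:mean}, Lemma~\ref{lem:round} applies with $s=b\theta$, so
\[
f(Z_b)\ge g_b(Y_b)\ge\frac{g_b(A)+c\,g_b(\emptyset)}{1+c}=\E[H(\theta)].
\]
Next, multiplying the inequality of Lemma~\ref{lem:greedy} by $e^{-ct}$ gives
\[
e^{-ct}v\le\big(e^{-ct}F(t)\big)'+(1+c)\,e^{-ct}H(t).
\]
Integrate over $[0,D]$, and use $F(0)\ge0$, $F(D)\le H(D)$ and~\eqref{eq:theta}:
\[
\frac65\,v\le e^{-cD}H(D)+(1+c)\int_0^De^{-ct}H(t)\,dt=\frac{11}5\,\E[H(\theta)]\le\frac{11}5\,f(Z_b).\qedhere
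\]
\end{proof}

{\bf\noindent Two Players.}
The bound $f(Z_b)\ge\frac6{11}f(A\cup B)$ uses only that $A\cup S\subseteq U$, that $|A|+|B|\le k$, and that the greedy run rejects each item of $B$. Suppose Alice holds $T\subseteq N$ and sends $S=\greedy(T)$, of size $\lceil2.1k\rceil$, to Bob, who holds $N\setminus T$. Take $U=S\cup(N\setminus T)$, $A=\opt\cap U$ and $B=\opt\setminus U$. Then steps 2 and 3 form a deterministic polynomial-time one-way protocol with factor $6/11$. For comparison, the polynomial-time protocol of Feldman et al.~\cite{FNSZ20} guarantees $0.514$.

\section{Conclusion}
The factors $2-\sqrt2$ and $6/11$ both come from the inequality $v\le F'+G$, integrated with a constant weight in one case and an exponential weight in the other. The argument leaves two questions open.
\begin{itemize}
\item Can polynomial-time post-processing approach $2-\sqrt2$? Our proof analyzes only the candidate $Z_b$, and comparing several candidates might improve on $6/11$.
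\item What is the exact core-set factor of $\greedy$ of size $O(k)$ when $C=1$? Using $p(1-p)\le\frac14$ in Lemma~\ref{lem:prob} shows that it is at least $\frac34(2-\sqrt2)>0.439$.
\end{itemize}

\end{document}
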